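\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\stab}{\mathrm{stab}}
\newcommand{\HH}{\mathcal{H}}

\title{Acylindrical hyperbolicity from actions on CAT(0) cube complexes: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of three theorems of Genevois on groups acting on CAT(0) cube complexes: the non-uniform acylindricity of the action on the contact graph, the characterisation of WPD contracting isometries, and the criterion for actions which are acylindrical on the hyperplanes. The first two follow from one counting argument, with no axes and no hyperbolic geometry. For the third, we replace the rank rigidity theory of Caprace and Sageev and the study of stabilisers at infinity by a direct argument on a single orbit of hyperplanes. This also gives a stronger statement, which covers non-uniformly acylindrical actions and bounds the index of the acylindrically hyperbolic subgroup by the dimension.
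\end{abstract}

\tableofcontents

\section{Introduction}

Much of the theory of hyperbolic groups survives for groups which merely have a good action on a hyperbolic space. Osin's class of \emph{acylindrically hyperbolic groups} \cite{Osin} makes this precise. It consists of the groups $G$ which are not virtually cyclic and which act with unbounded orbits on a hyperbolic space \emph{acylindrically}: for each $\epsilon\geq 0$ there are $R,N$ such that
$$d(x,y)\geq R \ \Rightarrow\ \#\{s\in G \mid d(x,sx),\, d(y,sy)\leq \epsilon\}\leq N.$$
This condition concerns elements which almost fix two points, whereas in practice one knows only the stabilisers. For actions on CAT(0) cube complexes, Genevois \cite{Gen19} passed from stabilisers to almost stabilisers in three ways. The purpose of this article is to simplify the proofs of all three theorems.

Call an action \emph{non-uniformly acylindrical} if it satisfies the condition above with ``$\leq N$'' replaced by ``$<\infty$'', and \emph{non-uniformly weakly acylindrical} if it does so for $\epsilon=0$. The first theorem concerns Hagen's contact graph $\Gamma X$ \cite{Hagen}, a quasi-tree attached to a CAT(0) cube complex $X$.

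\begin{thm}[{\cite[Theorem 1]{Gen19}}]\label{thm:contact}
If a group acts non-uniformly weakly acylindrically on a CAT(0) cube complex $X$, then it acts non-uniformly acylindrically on $\Gamma X$.
\end{thm}

Related statements for proper actions are \cite[Proposition 5.1]{BHS} and \cite[Proposition 5.3]{PSZ}. Shepherd \cite{Shepherd} has shown that the action on $\Gamma X$ need not be acylindrical, even when the action on $X$ is free and cocompact.

The second theorem identifies the isometries to which the criterion of Bestvina, Bromberg and Fujiwara \cite{BBF} applies. Its terms are defined in Sections~\ref{section:prelim} and~\ref{section:WPD}. A neighbouring criterion was found by Chatterji and Martin \cite{CM}.

\begin{thm}[{\cite[Theorem 2]{Gen19}}]\label{thm:WPD}
Let a group $G$ act on a CAT(0) cube complex. An element $g\in G$ is WPD and contracting if and only if it skewers two well-separated hyperplanes whose stabilisers have finite intersection.
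\end{thm}

For the third theorem, say that an action is \emph{non-uniformly acylindrical on the hyperplanes} if there is $R\geq 1$ such that $\stab(J)\cap\stab(H)$ is finite whenever at least $R$ hyperplanes separate the hyperplanes $J$ and $H$. It is \emph{acylindrical on the hyperplanes} if, moreover, these finite groups have bounded order. It is \emph{essential} if no orbit stays at bounded distance from a hyperplane; here the complex is understood not to be a point.

\begin{thm}[{\cite[Theorem 4]{Gen19}}]\label{thm:hyperplanes}
If a group acts essentially and acylindrically on the hyperplanes on a finite-dimensional CAT(0) cube complex, then it has a finite-index subgroup which is acylindrically hyperbolic or cyclic.
\end{thm}

Essential actions have unbounded orbits, so this is a special case of the following statement, which is the one we prove.

\begin{thm}\label{thm:strong}
Let a group $G$ act with unbounded orbits on a CAT(0) cube complex of dimension $D<\infty$, non-uniformly acylindrically on the hyperplanes. Then $G$ is locally finite, or is virtually cyclic, or has an acylindrically hyperbolic subgroup of index at most $D$. If the action is acylindrical on the hyperplanes, then $G$ is not locally finite.
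\end{thm}

Up to finite index, this also answers the question which closes \cite[Section 5]{Gen19}. An example given there shows that the locally finite case does occur.

Let us compare the proofs. In \cite{Gen19}, Theorem~\ref{thm:contact} rests on a distance formula for $\Gamma X$ and on the hyperbolicity of this graph, and Theorem~\ref{thm:WPD} on combinatorial axes, their quasiconvexity, and an estimate for quadrilaterals. We need none of these. It is enough to follow two hyperplanes, placed so far from two given vertices that an element almost fixing these vertices cannot move them across either hyperplane.

The larger saving is in Theorem~\ref{thm:hyperplanes}. Its original proof uses the product decomposition, the Double Skewering Lemma and the existence of strongly separated hyperplanes from \cite{CS}. It then handles fixed points at infinity with two results of \cite{CFI} on the Roller boundary, and excludes free abelian subgroups by an argument on ends. We use none of these either. Instead we take a halfspace $h$ which properly contains one of its translates. If the translates of $h$, or those of its complement, pairwise intersect, a count shows that $G$ is virtually cyclic. Otherwise, a largest family of pairwise transverse halfspaces lying between two nested ones produces a pair which is strongly separated within the orbit of a finite-index subgroup.

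Apart from basic cubical geometry, we quote only two results, Theorems~\ref{thm:BBF} and~\ref{thm:contracting} below. Both are also quoted in \cite{Gen19}, and neither is needed for Theorem~\ref{thm:contact}. Borrowed ideas are credited where they appear.

Section~\ref{section:prelim} fixes the notation and proves two lemmas on pairs of hyperplanes. Theorems~\ref{thm:WPD}, \ref{thm:contact} and~\ref{thm:strong} are then proved in Sections~\ref{section:WPD}, \ref{section:contact} and~\ref{section:hyperplanes} respectively.

\section{Preliminaries}\label{section:prelim}

Let $X$ be a CAT(0) cube complex, not assumed locally finite or finite-dimensional, and let a group $G$ act on $X$ by cubical automorphisms. We work with the vertices of $X$ and the graph metric $d$. A hyperplane $J$ splits the vertices into two \emph{halfspaces}. Its \emph{carrier} $N(J)$ is the union of the cubes it meets, and is connected. For a halfspace $h$, we write $h^*$ for its complement and $\hat h$ for its hyperplane. We abbreviate $\stab(J)\cap\stab(H)$ to $\stab(J,H)$.

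Halfspaces $h,k$, and their hyperplanes, are \emph{transverse} if the four sets $h\cap k$, $h\cap k^*$, $h^*\cap k$, $h^*\cap k^*$ are non-empty. Distinct hyperplanes which are not transverse are \emph{disjoint}. If $a\subsetneq c\subsetneq b$ are halfspaces, then $\hat c$ \emph{separates} $\hat a$ and $\hat b$.

\paragraph{Standard facts.} We use the following; see \cite{Sageev} and \cite[Section 2]{Hagen20} for the first two.
\begin{itemize}
\item[(F1)] A geodesic between two vertices crosses once each hyperplane separating them, and crosses no other. Halfspaces are convex. A family of pairwise transverse hyperplanes has at most $\dim X$ elements.
\item[(F2)] If $y$ is the vertex of a convex set $C$ nearest to $x$, then every hyperplane separating $x$ from $y$ separates $x$ from $C$.
\item[(F3)] If $\dim X<\infty$, a group with a bounded orbit fixes a point \cite[Corollary II.2.8]{BH}, and so stabilises a cube.
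\item[(F4)] A $G$-invariant set $\HH$ of halfspaces, closed under complements, is equivariantly identified with the set of all halfspaces of a CAT(0) cube complex on which $G$ acts, preserving inclusions and complements. This complex is the \emph{restriction quotient} \cite[Section 2.3]{CS}.
\end{itemize}
Three immediate remarks will be used freely.
\begin{itemize}
\item Two halfspaces which intersect, and whose complements intersect, are nested or transverse.
\item A halfspace transverse to two nested halfspaces is transverse to every halfspace between them.
\item If $f\in G$ and $fh\subsetneq h$, then by (F1) each vertex $x$ lies in $f^ih\setminus f^{i+1}h$ for some $i\in\mathbb Z$. Hence $d(f^kx,h^*)$ and $d(f^{-k}x,h)$ tend to infinity with $k$.
\end{itemize}

\paragraph{Pairs of hyperplanes.} Our first lemma isolates a pigeonhole argument which is already present in \cite{Gen19}.

\begin{lemma}\label{lem:count}
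Let $J,H$ be hyperplanes with $\stab(J,H)$ finite, and let $x,y$ be vertices. There are only finitely many $s\in G$ such that both $J$ and $H$ separate $sx$ from $sy$.
\end{lemma}

\begin{proof}
For such an $s$, the hyperplanes $s^{-1}J$ and $s^{-1}H$ separate $x$ from $y$. So the pair $(s^{-1}J,s^{-1}H)$ takes finitely many values, and it determines the coset $\stab(J,H)s$.
\end{proof}

\begin{definition}
A \emph{facing triple} consists of three pairwise disjoint hyperplanes, none of which separates the other two. Two disjoint hyperplanes are \emph{$L$-well-separated} if every family of hyperplanes transverse to both and without facing triples has at most $L$ elements. They are \emph{well-separated} if this holds for some $L$, and \emph{strongly separated} if it holds for $L=0$.
\end{definition}

The second lemma is a standard property of the bridge between two hyperplanes; compare \cite[Lemma 2.18]{CFI} and \cite[Section 2]{Gen19}.

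\begin{lemma}\label{lem:bridge}
If $J,H$ are $L$-well-separated, there are vertices $x\in N(J)$ and $y\in N(H)$ such that $d(x,sx),\,d(y,sy)\leq L$ for all $s\in\stab(J,H)$.
\end{lemma}

\begin{proof}
Let $a,b$ be the two disjoint halfspaces with $\hat a=J$ and $\hat b=H$. Choose $x\in a$ and $y\in b$ at minimal distance. Then $x\in N(J)$ and $y\in N(H)$, and by (F2) every hyperplane separating $x$ from $y$ separates $a$ from $b$. An element $s\in\stab(J,H)$ preserves $a$ and $b$, so the same is true of $sx$ and $sy$.

A hyperplane separating $x$ from $sx$ cuts $a$. It therefore separates neither $x$ from $y$ nor $sx$ from $sy$, and so it separates $y$ from $sy$. As it cuts both $a$ and $b$, it is transverse to $J$ and $H$. The hyperplanes separating two vertices contain no facing triple, so $d(x,sx)\leq L$. The same argument applies to $y$.
\end{proof}

\section{WPD contracting elements}\label{section:WPD}

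Let $G$ act by isometries on a metric space. An element $g$ is \emph{WPD} if, for every point $x$ and every $\epsilon\geq0$, there is $m\geq1$ such that only finitely many elements of $G$ move both $x$ and $g^mx$ by at most $\epsilon$. In a cube complex it suffices to test vertices. The element $g$ is \emph{contracting} if, for some point $x$, the map $n\mapsto g^nx$ is a quasi-isometric embedding of $\mathbb Z$ and the balls disjoint from $\langle g\rangle x$ have nearest-point projections to $\langle g\rangle x$ of uniformly bounded diameter. In a CAT(0) cube complex, $g$ \emph{skewers} the pair $(J_1,J_2)$ if there are halfspaces $h_1,h_2$ with $\hat h_i=J_i$ and $g^nh_1\subsetneq h_2\subsetneq h_1$ for some $n\geq1$.

Here are the two results that we quote.

\begin{thm}[{\cite[Theorem H]{BBF}, \cite[Theorem 1.2]{Osin}}]\label{thm:BBF}
A group acting on a geodesic metric space with a WPD contracting element is virtually cyclic or acylindrically hyperbolic.
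\end{thm}

\begin{thm}[{\cite[Theorem 3.13]{Gen20}}]\label{thm:contracting}
The contracting isometries of a CAT(0) cube complex are exactly those which skewer some pair of well-separated hyperplanes.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:WPD}]
Suppose that $f=g^n$ satisfies $fh_1\subsetneq h_2\subsetneq h_1$, where $\hat h_1,\hat h_2$ are well-separated and $\stab(\hat h_1,\hat h_2)$ is finite. Then $g$ is contracting by Theorem~\ref{thm:contracting}. Given a vertex $x$ and $\epsilon\geq0$, choose $k\geq1$ so large that $p=f^{-k}x$ and $q=f^kx$ satisfy
$$d(p,h_1)>\epsilon \quad\text{and}\quad d(q,h_2^*)>\epsilon.$$
If $s$ moves $p$ and $q$ by at most $\epsilon$, then $sp\notin h_1$ and $sq\in h_2$, so both $\hat h_1$ and $\hat h_2$ separate $sp$ from $sq$. By Lemma~\ref{lem:count} there are finitely many such $s$. Conjugating by $f^k$, we see that finitely many elements move $x$ and $g^{2kn}x$ by at most $\epsilon$. Thus $g$ is WPD.

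\medskip\noindent
Conversely, let $g$ be WPD and contracting. Theorem~\ref{thm:contracting} gives a power $f=g^n$ and a halfspace $h$ such that $fh\subsetneq h$ and such that $J=\hat h$ and $fJ$ are $L$-well-separated for some $L$. By Lemma~\ref{lem:bridge}, some vertex $x$ is moved by at most $L$ by every element of $\stab(J,fJ)$. Put $c=n\,d(x,gx)$, and let $m$ be given by the WPD condition for $x$ and $\epsilon=L+2c$. Choose $k\geq1$ with $|kn-m|\leq n$, so that $d(f^kx,g^mx)\leq c$.

An element stabilising each of $J$, $fJ$, $f^kJ$, $f^{k+1}J$ moves $x$ and $f^kx$ by at most $L$, hence moves $g^mx$ by at most $L+2c$. These elements therefore form a finite group. It has finite index in $\stab(J,f^{k+1}J)$, because the latter permutes the finitely many hyperplanes separating $J$ from $f^{k+1}J$, among which are $fJ$ and $f^kJ$. So $\stab(J,f^{k+1}J)$ is finite. The pair $(J,f^{k+1}J)$ is skewered by $g$, and it is well-separated because $(J,fJ)$ is.
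\end{proof}

\section{The contact graph}\label{section:contact}

The \emph{contact graph} $\Gamma X$ has the hyperplanes of $X$ as its vertices, two of them being adjacent when their carriers meet. We write $d_\Gamma$ for its metric. It suffices to check non-uniform acylindricity on the vertices of $\Gamma X$ and for integral $\epsilon$, so Theorem~\ref{thm:contact} follows from the next statement. The last step of its proof is the observation behind Hagen's theorem that $\Gamma X$ is a quasi-tree \cite{Hagen}.

\begin{prop}
Let $R,\epsilon\geq0$ be integers, and suppose that any two vertices of $X$ at distance at least $R$ have finite common stabiliser. If $d_\Gamma(J,H)\geq R+2\epsilon+7$, then
$$F=\{s\in G\mid d_\Gamma(J,sJ),\,d_\Gamma(H,sH)\leq\epsilon\}$$
is finite.
\end{prop}

\begin{proof}
Fix vertices $x\in N(J)$ and $y\in N(H)$. List $J$, then the hyperplanes crossed in order by a geodesic from $x$ to $y$, then $H$. Consecutive terms of this list are equal or adjacent in $\Gamma X$. So it contains hyperplanes $A,B$ with
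$$d_\Gamma(J,A)=\epsilon+2 \quad\text{and}\quad d_\Gamma(J,B)=R+\epsilon+5.$$
Both are at distance at least $\epsilon+2$ from $J$ and from $H$, and both separate $x$ from $y$.

Since $d_\Gamma(A,B)\geq R+3$, the hyperplanes $A,B$ are strongly separated. By Lemma~\ref{lem:bridge}, the group $\stab(A,B)$ fixes vertices $p\in N(A)$ and $q\in N(B)$. Listing the hyperplanes along a geodesic from $p$ to $q$ gives $d(p,q)\geq d_\Gamma(A,B)-1\geq R$. Hence $\stab(A,B)$ is finite.

Now let $s\in F$. The carriers of the hyperplanes along a geodesic of $\Gamma X$ from $J$ to $sJ$ have a connected union, which contains $x$ and $sx$. Each edge of this union is dual to a hyperplane within distance $\epsilon+1$ of $J$. So neither $A$ nor $B$ separates $x$ from $sx$, and in the same way neither separates $y$ from $sy$. Thus both $A$ and $B$ separate $sx$ from $sy$, and Lemma~\ref{lem:count} shows that $F$ is finite.
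\end{proof}

\section{Acylindricity on the hyperplanes}\label{section:hyperplanes}

From now on, $X$ has finite dimension $D$. The proof of Theorem~\ref{thm:strong} has three cases. The main one rests on the following proposition, which makes no acylindricity assumption. Call a set $\HH$ of halfspaces, closed under complements, \emph{connected} if any two of its hyperplanes are joined by a finite sequence of its hyperplanes in which consecutive terms are disjoint.

\begin{prop}\label{prop:separated}
Let $\HH$ be a non-empty connected set of halfspaces, closed under complements and invariant under a group $G_0$ acting on $X$. Suppose that, for all $a,b\in\HH$, the halfspace $a$ properly contains a $G_0$-translate of $b$. Then there are $b\in\HH$ and $f\in G_0$ such that $fb\subsetneq b$ and no element of $\HH$ is transverse to both $b$ and $f^2b$.
\end{prop}

Call a set of vertices \emph{large} if it contains an element of $\HH$. We first prove a form of the sector lemma of Caprace and Sageev \cite[Lemma 5.2]{CS}. The idea of playing sectors against the dimension is theirs.

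\begin{lemma}\label{lem:sector}
Under the hypotheses of Proposition~\ref{prop:separated}, for all $k,u\in\HH$, at least one of $k\cap u$ and $k\cap u^*$ is large.
\end{lemma}

\begin{proof}
Let $\delta\leq D$ be the largest number of pairwise transverse elements of $\HH$ contained in a given element of $\HH$. Since each element of $\HH$ contains a translate of every other, $\delta$ does not depend on the given element.

Fix $k$, and call $u\in\HH$ \emph{bad} if neither $k\cap u$ nor $k\cap u^*$ is large. A bad $u$ is transverse to every $k'\in\HH$ contained in $k$. Indeed, each of the inclusions $k'\subset u$, $k'\subset u^*$, $u\subset k'$, $u^*\subset k'$ would make one of the two sets large.

Suppose that $u$ is bad and that $u\subset v\in\HH$. Then $k\cap v^*\subset k\cap u^*$ is not large. If $k\cap v$ contained some $k'\in\HH$, then $u$ and $\delta$ pairwise transverse elements of $\HH$ inside $k'$ would give $\delta+1$ pairwise transverse elements inside $v$, which is impossible. So $v$ is bad.

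Badness is also preserved by complements, so it passes from a hyperplane to any disjoint one. As $\HH$ is connected and $k$ itself is not bad, no element is bad.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separated}]
Among all configurations in $\HH$ of the form
$$k\subset a_1,\ldots,a_m\subset b, \qquad a_1,\ldots,a_m \text{ pairwise transverse},$$
choose one with $m$ maximal. Take $f\in G_0$ with $fb\subsetneq k$, and put $b_i=f^ib$. Then $f^ia_1,\ldots,f^ia_m$ lie between $b_{i+1}$ and $b_i$.

Suppose that $u\in\HH$ is transverse to $b_0$ and $b_2$, hence to everything between them. For $i\in\{0,1\}$ and $v\in\{u,u^*\}$, we claim that
\begin{equation}\label{eq:opposite}
b_{i+1}\cap v \ \text{ and } \ b_i^*\cap v^* \ \text{ are not both large.}
\end{equation}
Indeed, if they contained $k'\in\HH$ and $c\in\HH$ respectively, then $v,f^ia_1,\ldots,f^ia_m$ would be $m+1$ pairwise transverse halfspaces between $k'$ and $c^*$.

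By Lemma~\ref{lem:sector}, after possibly replacing $u$ with $u^*$, the set $b_2\cap u$ is large. Hence so is $b_1\cap u$. By \eqref{eq:opposite}, neither $b_1^*\cap u^*$ nor $b_0^*\cap u^*$ is large. Lemma~\ref{lem:sector}, applied to the pairs $(u^*,b_1)$ and $(b_0^*,u)$, now shows that $b_1\cap u^*$ and $b_0^*\cap u$ are large. This contradicts \eqref{eq:opposite} for $i=0$ and $v=u^*$.
\end{proof}

The other two cases are handled by counting. They use the following familiar observation, a variant of \cite[Claim 4.9]{Gen20}.

\begin{lemma}\label{lem:levels}
Let $Y$ be a non-empty set of vertices and let $r\geq1$. A family of pairwise intersecting halfspaces, each at distance exactly $r$ from $Y$, has at most $D$ elements.
\end{lemma}

\begin{proof}
Two members $a\neq b$ intersect and their complements contain $Y$, so they are nested or transverse. Suppose that $a\subsetneq b$. The last edge of a shortest path from $Y$ to $a$ is dual to $\hat a$ and not to $\hat b$, so both its endpoints lie in $b$. This gives $d(Y,b)<d(Y,a)$, a contradiction. So the family is pairwise transverse.
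\end{proof}

In the next two lemmas, $G$ acts on $X$ with unbounded orbits, and $\stab(J,H)$ is finite whenever at least $R$ hyperplanes separate $J$ and $H$.

\begin{lemma}\label{lem:cyclic}
If $g\in G$ and $gh\subsetneq h$, and if the $G$-translates of the halfspace $h$ pairwise intersect, then $\langle g\rangle$ has finite index in $G$.
\end{lemma}

\begin{proof}
Let $K$ be the stabiliser of $h$, and put $k=g^{R+1}h$. The $K$-translates of $k$ all lie at the same positive distance from $h^*$, so there are at most $D$ of them by Lemma~\ref{lem:levels}. Since $\stab(\hat h,\hat k)$ is finite, $K$ is finite.

Fix a vertex $x\in h$, and put $\ell=d(x,gx)\geq1$. By Lemma~\ref{lem:levels} again, the set
$$B_n=\{s\in G\mid 1\leq d(x,sh)\leq n\}$$
has at most $nD|K|$ elements. On the other hand, for each $s\in G$ and all large $i$,
$$1\leq d(x,sg^ih)\leq d(x,sg^ix)\leq d(x,sx)+i\ell.$$
So each coset $s\langle g\rangle$ contains at least $n/\ell-C_s$ elements of $B_n$, where $C_s$ does not depend on $n$. Letting $n\to\infty$, we see that there are at most $\ell D|K|$ cosets.
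\end{proof}

\begin{lemma}\label{lem:elliptic}
If no halfspace properly contains one of its $G$-translates, then $G$ is locally finite and the action is not acylindrical on the hyperplanes.
\end{lemma}

\begin{proof}
We begin with an argument of Sageev \cite{Sageev}. Let $F\leq G$ be generated by a finite symmetric set $S$, and fix a vertex $x$. Let $\mathcal S$ be the finite set of halfspaces which contain $sx$ but not $x$ for some $s\in S$. Writing $f\in F$ as a word in $S$, we see that each halfspace containing $fx$ but not $x$ is a translate of an element of $\mathcal S$. Two such halfspaces in the same orbit are not nested, hence are transverse. So $d(x,fx)\leq D|\mathcal S|$. By (F3), every finitely generated subgroup $F$ therefore stabilises a cube.

Let $p$ be a vertex of a cube stabilised by $F$. Choose $t\in G$ with $d(p,tp)>2D(R+1)+D$, and let $q$ be a vertex of a cube stabilised by $\langle F,t\rangle$. From $d(p,tp)\leq2d(p,q)+D$ we get $d(p,q)>D(R+1)$. By Dilworth's theorem, the halfspaces containing $q$ but not $p$ form a union of at most $D$ chains, so one of these chains has at least $R+2$ elements. Let $a,b$ be its ends. Then at least $R$ hyperplanes separate $\hat a$ and $\hat b$.

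The subgroup of $F$ fixing $p$ and $q$ has index at most $4^D$. Under this subgroup, each of $a$ and $b$ has at most $D$ translates, by Lemma~\ref{lem:levels} with $Y=\{p\}$. Hence
$$|F|\leq4^DD^2\,|\stab(\hat a,\hat b)|<\infty,$$
and $G$ is locally finite. If the action were acylindrical on the hyperplanes, this bound would be independent of $F$. Then $G$ would be finite, whereas its orbits are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Lemma~\ref{lem:elliptic}, we may assume that $gh\subsetneq h$ for some $g\in G$ and some halfspace $h$. In particular $G$ is not locally finite, and $g^{-1}h^*\subsetneq h^*$. If the translates of $h$, or those of $h^*$, pairwise intersect, then $G$ is virtually cyclic by Lemma~\ref{lem:cyclic}. So we may also assume that
$$sh\subset h^* \quad\text{and}\quad th^*\subset h \qquad\text{for some } s,t\in G.$$

Make the orbit $G\hat h$ into a graph by joining disjoint hyperplanes. Hyperplanes in different components are transverse, so there are at most $D$ components. The stabiliser $G_0$ of the component of $\hat h$ thus has index at most $D$. It contains every element sending $\hat h$ into this component, and in particular it contains $g$, $s$ and $t$. The halfspaces of this component therefore form the connected set $\HH=G_0h\cup G_0h^*$. The inclusions
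$$gth^*\subset gh\subsetneq h \quad\text{and}\quad g^{-1}sh\subset g^{-1}h^*\subsetneq h^*$$
show that each element of $\HH$ properly contains a $G_0$-translate of every element of $\HH$.

Let $b\in\HH$ and $f\in G_0$ be given by Proposition~\ref{prop:separated}. In the restriction quotient associated to $\HH$ by (F4), the hyperplanes $\hat b$ and $f^{R+1}\hat b$ are strongly separated, since $R\geq1$, and they are skewered by $f$. In $X$ they are separated by at least $R$ hyperplanes, so their common stabiliser is finite. By Theorem~\ref{thm:WPD}, $f$ is a WPD contracting element for the action of $G_0$ on the restriction quotient. By Theorem~\ref{thm:BBF}, $G_0$ is virtually cyclic or acylindrically hyperbolic.
\end{proof}

\begin{remark}
The applications to codimension-one subgroups in \cite[Section 6]{Gen19} are deduced from Theorem~\ref{thm:hyperplanes}. They too can therefore be obtained without rank rigidity and without the Roller boundary.
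\end{remark}

\end{document}
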